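# On the scheme dependence of gravitational critical exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narain and Percacci showed that a fixed point obtained with a coupling-dependent cutoff is also a fixed point for a suitable "pure" cutoff, which contains no couplings. We determine what this correspondence does to the critical exponents. In their Einstein–Hilbert setting we prove that every convex pure cutoff gives exactly one fixed point with positive Newton constant, and that both exponents have real part greater than 1/12. The usual type Ib cutoff also gives a unique fixed point for every shape function, but this can be UV repulsive in both directions. For a general truncation we find the necessary and sufficient condition for an exponent to be independent of how the couplings enter the cutoff. In gravity the condition fails for every exponent, at every finite order of the single-metric derivative expansion. Without changing the action or the cutoff at the fixed point, one can produce any prescribed flow in its neighbourhood.

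## I. Introduction

The asymptotic safety of gravity [1] has been studied mainly with the functional renormalization group [2, 3]. A nontrivial fixed point (FP) was first found in the Einstein–Hilbert truncation [3–7]. It has since been followed through much larger truncations, including polynomials of high order in the Ricci scalar [8, 9]; see [10] for a recent review. The number of its UV attractive directions counts the free parameters of the theory, so it is important to know how this number depends on the cutoff.

Most calculations use cutoffs that contain running couplings. Narain and Percacci [11] compared these with "pure" cutoffs, which contain none. They showed that the position of a FP obtained with a spectrally adjusted cutoff can always be reproduced by a pure one. They also followed the Einstein–Hilbert FP numerically along a one-parameter family of pure cutoffs. Their general argument does not constrain the critical exponents.

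Several other results bear on this question. The Einstein–Hilbert FP is UV attractive for the families of shape functions tested numerically in [6], and for the optimized cutoff it is known in closed form [7]. In a wider numerical scan, Nagy et al. [12] found that the real part of the exponents varies without apparent bound and can become negative. Becker, Kurov and Saueressig [13] isolated the terms of the stability matrix that come from couplings in the cutoff, and found them decisive in $f(R)$ truncations. Truncations also violate the exact equation governing changes of cutoff [14], and Bonanno [15] has recently used the size of this violation at a FP to select cutoffs for the Ising model.

Here we replace scans over particular cutoffs by statements about whole classes. There are three results, which to our knowledge are new. In section IV we prove existence, uniqueness and UV attractivity of the Einstein–Hilbert FP for all convex pure cutoffs, with a uniform bound on the exponents. In section V we prove existence and uniqueness for all type Ib cutoffs, and show that the correspondence of [11] can turn a totally repulsive FP into a totally attractive one. In section VI we give the exact relation between the two spectra in any truncation. We then show that in gravity, at any finite order, coupling-dependent cutoffs associated with one and the same pure cutoff realize all possible local flows.

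All statements concern truncated flows. In sections IV and V we keep the gauge and the field decomposition of [11].

## II. The truncated flow equation

The effective average action obeys [2]

$$
\partial_t\Gamma_k=\tfrac12\,\mathrm{STr}\left[\big(\Gamma_k^{(2)}+\mathcal R_k\big)^{-1}\partial_t\mathcal R_k\right],\qquad t=\log(k/k_0),\tag{1}
$$

where $\mathcal R_k$ is the cutoff and $\partial_t$ is a total derivative. For gravity we use the background field method [3] in the single-metric approximation: the metric fluctuation and the ghosts are set to zero after taking the second variation.

A truncation is an ansatz

$$
\Gamma_k=\sum_{i=1}^n g_i\,\mathcal O_i,\qquad \mathcal O_i=\int d^4x\sqrt g\,\Omega_i,\tag{2}
$$

supplemented by gauge-fixing and ghost terms, together with a linear projection of the r.h.s. of (1) on the $\mathcal O_i$. If $g_i$ has mass dimension $d_i$, we put $\tilde g_i=k^{-d_i}g_i$. A FP is a point where all $\partial_t\tilde g_i$ vanish. The critical exponents $\theta$ are minus the eigenvalues of the linearized flow, so UV attractive directions have $\mathrm{Re}\,\theta>0$.

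In the general arguments we assume, as usual, that the projected traces exist and depend smoothly on the parameters near the FP. In the Einstein–Hilbert case this will be evident from the formulae.

## III. Pure and coupling-dependent cutoffs

Consider a family of cutoffs $\mathcal R_k(\gamma)$ labelled by dimensionless parameters $\gamma=(\gamma_1,\dots,\gamma_m)$. Since (1) is linear in $\partial_t\mathcal R_k$, its projection has the form

$$
\partial_t\tilde g=b(\tilde g,\gamma)+A(\tilde g,\gamma)\,\partial_t\gamma .\tag{3}
$$

Here $A_{ia}$ is the coefficient of $k^{d_i}\mathcal O_i$ in $\frac12\mathrm{STr}[(\Gamma_k^{(2)}+\mathcal R_k)^{-1}\partial\mathcal R_k/\partial\gamma_a]$.

A pure cutoff has constant $\gamma$, and its beta function is $b$. A coupling-dependent cutoff is given by a smooth rule $\gamma=\varphi(\tilde g)$, and then

$$
(1-A\varphi')\,\partial_t\tilde g=b(\tilde g,\varphi(\tilde g)).\tag{4}
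$$

We only consider rules for which $1-A\varphi'$ is invertible at the FP. The spectrally adjusted cutoffs of [11] correspond to $\varphi(\tilde g)=\tilde g$.

In this notation the result of [11] is that a FP $\tilde g_*$ of (4) is also a FP for the pure cutoff $\gamma_*=\varphi(\tilde g_*)$. We call this the *frozen* cutoff. Many rules have the same frozen cutoff, and they all share the FP.

Cutoffs are built from shape functions of $y=-\Box/k^2$. We call a shape function *admissible* if it is nonnegative, nonincreasing, Lipschitz and positive at $y=0$, and if it and its derivative decay at least exponentially. No normalization is imposed. The optimized shape $(1-y)\theta(1-y)$ [16], its higher powers, $e^{-y}$ and $y/(e^y-1)$ are admissible and convex, with any positive amplitude and width.

## IV. Gravitational beta functions with a pure cutoff

We take $\Gamma_k=\int\sqrt g\,Z(2\Lambda-R)$, with $Z=1/(16\pi G)$, in de Donder gauge with $\alpha=1$ on a spherical background. Up to constant factors, the inverse propagators of the metric are [11]

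$$
Z(-\Box+\kappa R-2\Lambda),
$$

with $\kappa=2/3$ for the transverse traceless (TT) tensor, $\kappa=1/4$ for the transverse vector and $\kappa=0$ for the two scalars. Those of the transverse and longitudinal ghosts are $-\Box-R/4$ and $-\Box-R/2$.

We add $k^4\rho(y)/16\pi^2$ to each metric operator and $k^2r(y)$ to each ghost operator, where $\rho$ and $r$ are independent admissible shapes. The pure cutoffs examined in [11] have the optimized $r$ and $\rho=16\pi^2\gamma\,r$.

The traces are evaluated with

$$
\mathrm{Tr}\,f(-\Box)=\frac1{16\pi^2}\int d^4x\sqrt g\left[n_0\int_0^\infty dz\,zf+n_1R\int_0^\infty dz\,f+O(R^2)\right],\tag{5}
$$

where $(n_0,n_1)=(5,-\frac56),\ (3,\frac14),\ (1,\frac16)$ for TT tensors, transverse vectors and scalars [8]. The modes excluded from the traces contribute only at order $R^2$. Define

$$
\begin{aligned}
w&=16\pi^2\tilde Z=\pi/\tilde G,& u&=2\tilde\Lambda w,\\
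D&=wy-u+\rho,& s&=4\rho-2y\rho',\\
P&=y+r,& \tau&=2r-2yr'.
\end{aligned}\tag{6}
$$

Note that $s,\tau\ge0$. Writing $\int$ for $\int_0^\infty dy$, we obtain

$$
\begin{aligned}
b_u&=-4u+5\int\frac{ys}{D}-c_0,\\
b_w&=-2w+\frac18\int\frac sD+\frac{49}{24}\,w\int\frac{ys}{D^2}+c_1,
\end{aligned}\tag{7}
$$

where the ghosts contribute the positive constants

$$
c_0=4\int\frac{y\tau}P,\qquad c_1=\frac5{12}\int\frac\tau P+\frac54\int\frac{y\tau}{P^2}.\tag{8}
$$

If the shapes depend on $t$, one replaces $s$ by $s+\partial_t\rho$ and $\tau$ by $\tau+\partial_tr$. We work in the domain where $G$ and $D$ are positive, namely $w>0$ and $u<m(w)\equiv\min_y(wy+\rho)$. Clearly $0<m(w)\le\rho(0)$.

It is convenient to introduce a probability measure and a variable $x$ by

$$
J=\int\frac{ys}{D^2},\qquad \langle f\rangle=\frac1J\int\frac{ys}{D^2}\,f,\qquad x=\frac{wy}D,\qquad X=\langle x\rangle .\tag{9}
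$$

The equation $b_w=0$ then reads $2=J\left(\frac{49}{24}+\frac18\langle1/x\rangle\right)+c_1/w$. Since $\langle1/x\rangle\ge1/X$, it implies

$$
J<\frac{48X}{49X+3}<1 .\tag{10}
$$

We first prove that a FP exists. At fixed $w$, the function $b_w$ is strictly increasing in $u$ and tends to $c_1-2w$ as $u\to-\infty$.

It tends to $+\infty$ as $\epsilon=m(w)-u\to0$. To see this, let $y_0$ be the smallest minimizer of $D$. The Lipschitz condition gives $D\le\epsilon+C|y-y_0|$. On the other hand $ys\ge4y\rho\ge c|y-y_0|$ on a one-sided neighbourhood of $y_0$. For $y_0=0$ this follows from $\rho(0)>0$, and for $y_0>0$ from $\rho(y)\ge w(y_0-y)$. Hence $J$ diverges at least logarithmically.

The zeros of $b_w$ therefore form a single smooth curve $u=\bar u(w)$, defined for $w>c_1/2$. As $w\to c_1/2$ along it, $\int s/D\to0$. This forces $\bar u\to-\infty$, and so $b_u\to+\infty$.

For $w\to\infty$, dominated convergence gives $b_w(0,w)/w\to-2$, so that eventually $\bar u>0$. For $y>y_1\equiv2\rho(0)/w$ we have $D\ge wy/2$. Using the Cauchy–Schwarz inequality for $y<y_1$, and (10), we get

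$$
\int\frac{ys}D\le\left(J\int_0^{y_1}dy\,ys\right)^{1/2}+\frac2w\int s\ \longrightarrow\ 0 .
$$

Thus $b_u<0$ at large $w$, and $b_u$ must vanish somewhere on the curve.

Next we examine the Jacobian of (7) at an arbitrary point of this curve:

$$
M=\frac{\partial(b_u,b_w)}{\partial(u,w)}=
\begin{pmatrix}
5J-4&-5J\langle y\rangle\\[3pt]
J\left(\frac18\langle1/y\rangle+\frac{49}{12}\langle x/y\rangle\right)&\ -2+\frac{23}{12}J-\frac{49}{12}JX
\end{pmatrix}.\tag{11}
$$

Its trace is $-6+J(83-49X)/12$, which is at most $-6$ if $49X\ge83$. Otherwise (10) gives

$$
\mathrm{tr}\,M<-6+\frac{4X(83-49X)}{49X+3}<-\frac43 .\tag{12}
$$

The last step is equivalent to $588X^2-310X+42>0$, which holds because the discriminant is negative.

From now on let $\rho$ be convex. We will show that $E\equiv\det M+\frac1{12}\mathrm{tr}\,M$ is positive. Put $e=5J-4<1$. From (11) and $\langle y\rangle\langle1/y\rangle\ge1$,

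$$
\begin{aligned}
E&\ge\Pi(e)+\frac{49}{12}J\left[5J\langle y\rangle\langle x/y\rangle-\left(e+\tfrac1{12}\right)X\right],\\
\Pi(e)&=\frac{260-109e+294e^2}{720}>0 .
\end{aligned}\tag{13}
$$

This settles the range $e\le-1/12$. For $-1/12<e<1$ we distinguish two cases.

Suppose first that $x\le5/2$ for all $y$. Then $\langle y\rangle\langle x/y\rangle\ge\langle\sqrt x\rangle^2\ge\frac25X^2$. Minimizing (13) over $JX$ gives

$$
E\ge\Pi(e)-\tfrac{49}{96}\left(e+\tfrac1{12}\right)^2 .
$$

The r.h.s. is concave in $e$. It is positive at $e=-1/12$, and at $e=1$ it equals $\frac{445}{720}-\frac{8281}{13824}>0$. Hence $E>0$.

Suppose instead that $x>5/2$ somewhere. We claim that in this case, with $f=1/D$,

$$
\langle yf\rangle\le\tfrac{23}5\,\langle y\rangle\langle f\rangle .\tag{14}
$$

This is the same as $\langle y\rangle\langle x/y\rangle\ge\frac5{23}X$. It makes the square bracket in (13) at least $X\left(\frac{47}{12}-\frac{90}{23}J\right)$, which is positive for $J<1$. So again $E>0$.

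To prove (14), note that by convexity $f$ increases on $[0,y_0]$ to its maximum $f_0=1/D_0$, and is nonincreasing afterwards. If $y_0=0$, Chebyshev's inequality for oppositely ordered functions gives $\langle yf\rangle\le\langle y\rangle\langle f\rangle$. So let $y_0>0$.

At a point where $x>5/2$ we have $u\ge wy-D>\frac32D\ge\frac32D_0$. Therefore $u>0$ and $wy_0\le u+D_0<\frac53u$. Now use the identity

$$
\frac{ys}{D^2}=2q'+2hf^2,\qquad q=y^2f,\qquad h=y(2u-wy).\tag{15}
$$

Both terms are nonnegative on $[0,y_0]$, and we bound the mean of $f$ with respect to each.

For the first term, $f\ge q/y_0^2$ gives $\int_0^{y_0}f\,dq\ge\frac12f_0\,q(y_0)$. The mean is thus at least $f_0/2$.

For the second term, let $\hat h(y)$ be the maximum of $h$ on $[0,y]$. Since $wy<\frac53u$, we have $\frac59\hat h\le h\le\hat h$. Take $D$ as integration variable. The weight $\omega(D)=\hat h/|D'|$, extended by zero for $D>D(0)$, is nonincreasing by convexity. Hence

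$$
\int_0^{y_0}dy\,\hat hf^2\left(f-\frac{f_0}2\right)\ge\omega(2D_0)\int_{D_0}^\infty\frac{dD}{D^2}\left(\frac1D-\frac1{2D_0}\right)=0 .
$$

The mean of $f$ with weight $hf^2$ is therefore at least $\frac59\cdot\frac12f_0$.

Denote by subscripts $-$ and $+$ the averages (9) conditioned on $y\le y_0$ and on $y>y_0$, and by $p_-$ and $p_+$ the corresponding probabilities. Terms containing $p_+$ are to be dropped if it vanishes. We have just shown that $f_0\le\frac{18}5f_-$. It follows that

$$
(yf)_-\le\tfrac{18}5y_-f_-,\quad (yf)_-\le y_+f_-,\quad (yf)_+\le\tfrac{18}5y_+f_-,\quad (yf)_+\le y_+f_+ ,\tag{16}
$$

where the last inequality is again Chebyshev's. Inserting these, in order, in

$$
\langle yf\rangle=p_-^2(yf)_-+p_-p_+\left[(yf)_-+(yf)_+\right]+p_+^2(yf)_+
$$

and comparing with $(p_-y_-+p_+y_+)(p_-f_-+p_+f_+)$ proves (14).

We now know that $\det M>-\frac1{12}\mathrm{tr}\,M>0$ on the whole curve $b_w=0$. Along this curve

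$$
\frac{d}{dw}\,b_u(\bar u(w),w)=-\frac{\det M}{M_{21}}<0,
$$

so the FP is unique. If the exponents are complex, (12) gives $\mathrm{Re}\,\theta>2/3$. If they are real, both are positive and the smaller exceeds $\det M/|\mathrm{tr}\,M|>1/12$. We have proved the following.

*For all admissible $\rho$ and $r$, the flow (7) has a FP with $\tilde G_*>0$, and every such FP satisfies $\theta_1+\theta_2>4/3$. If $\rho$ is convex, the FP is unique and $\mathrm{Re}\,\theta_{1,2}>1/12$.*

In particular this covers the family of [11] for every $0<\gamma<\infty$. Convexity was used only for (14), and we do not know whether it can be dropped.

## V. Comparison with the type Ib cutoff

The type Ib cutoff [4, 8] is the rule $\rho=wr$. Put

$$
\ell=2\tilde\Lambda,\qquad p=P-\ell,\qquad \sigma=4r-2yr'\ge\tau,\qquad \nu=\partial_tw/w .
$$

The flow equations become

$$
\partial_tu=-4u+U+\nu U_1,\qquad \partial_tw=-2w+W+\nu W_1,\tag{17}
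$$

with the following functions of $\ell<\min P$:

$$
\begin{aligned}
U&=5\int\frac{y\sigma}p-c_0,& U_1&=5\int\frac{yr}p,\\
W&=\frac18\int\frac\sigma p+\frac{49}{24}\int\frac{y\sigma}{p^2}+c_1,&\quad W_1&=\frac18\int\frac rp+\frac{49}{24}\int\frac{yr}{p^2}.
\end{aligned}\tag{18}
$$

For the optimized shape these reproduce the beta functions of [11]. For instance, $W=(373-654\tilde\Lambda+600\tilde\Lambda^2)/[72(1-2\tilde\Lambda)^2]$.

Solving (17) for the derivatives, with $N=U_1-\ell w$, we have

$$
\nu=\frac{W-2w}{w-W_1},\qquad \partial_t\ell=-4\ell+\frac Uw+\frac{\nu N}w .\tag{19}
$$

The FPs are given by $w=W/2$ and $H(\ell)\equiv2\ell W-U=0$. Since $4r\le\sigma$, at a FP we have $0<W_1<w/2$, so (19) is regular there.

There are no zeros of $H$ with $\ell\le0$. Indeed, put $\xi=|\ell|/P$, use $\sigma\ge\tau$ in $U$, and keep in $W$ only the last term of $c_1$. This gives

$$
-H\ge\int\frac{y\tau}P\left[\frac52\xi+\frac5{1+\xi}-4\right]=\int\frac{y\tau}P\;\frac{5\xi^2-3\xi+2}{2(1+\xi)}>0 .
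$$

As $\ell\to\min P$, the integral $I=\int y\sigma/p^2$ diverges, by the argument of section IV. Since $W\ge\frac{49}{24}I$, while $U\le C\sqrt I$ by Cauchy–Schwarz, we have $H\to+\infty$. Hence $H$ has a positive zero.

At any such zero, $c_0\le4\int y\sigma/p$ implies $4\ell w=U\ge\int y\sigma/p$. Cauchy–Schwarz then gives $\int y\sigma/p^3\ge I^2/(4\ell w)$. Using $I=wJ$ and $W'\ge\frac{49}{12}\int y\sigma/p^3$, we find

$$
H'=4w+2\ell W'-5I\ge w\left(4-5J+\tfrac{49}{24}J^2\right)>0 .\tag{20}
$$

Thus $H$ crosses zero only once.

*For every admissible shape, convex or not, the type Ib cutoff gives exactly one FP with $\tilde G_*>0$, and this FP has $\tilde\Lambda_*>0$.*

Its stability is a different matter. Linearizing (19) gives a matrix $M_{\rm Ib}$ with

$$
\det M_{\rm Ib}=\frac{2H'}{w-W_1}>0,\qquad
\mathrm{tr}\,M_{\rm Ib}=-4+5J+\frac{NW'/w-2w}{w-W_1}.\tag{21}
$$

If $N>0$, it follows that $\mathrm{tr}\,M_{\rm Ib}>NW'/w^2-8$.

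Consider the shape $r=a(1-y)\theta(1-y)$ for $a\to0$. A rescaling of $k$ turns it into the normalized shape $(1-ay)\theta(1-ay)$ [17]. At the FP we have $0<\ell<a$. On the interval $[0,1]$,

$$
p=\delta+(1-a)y,\qquad \delta=a-\ell,\qquad \sigma=a(4-2y),\qquad \tau=2a .
$$

The ratios $y/p$ and $y/P$ are bounded and tend to 1 for $y>0$. Therefore

$$
U=7a+o(a),\qquad U_1=\tfrac52a+o(a),\qquad N=U_1-\tfrac14U=\tfrac34a+o(a).
$$

In particular $w=U/(4\ell)>1$ for small $a$.

On the other hand, all the integrands in $W$, including those of $c_1$, are bounded by a constant times $a/p$. So $2w=W\le Ca\log(1/\delta)$, which forces $\delta\le e^{-c/a}$ for some $c>0$. Consequently $\ell/a\to1$ and $w\to7/4$, while

$$
W'\ge\frac18\int\frac\sigma{p^2}\ge\frac a{4\delta}\ge\frac a4\,e^{c/a}.
$$

Hence $\mathrm{tr}\,M_{\rm Ib}\to+\infty$. Since the determinant is positive, both exponents have negative real part. The frozen cutoff $\rho=w_*r$ is convex, so section IV applies to it.

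*For all sufficiently small $a$, the type Ib FP has no UV attractive direction. The same FP has two UV attractive directions when the cutoff is frozen.*

A change of sign of $\mathrm{Re}\,\theta$ was observed numerically in [12], for these shapes and the equations of [3]. In the present setting we can identify its cause: it is the running of $Z$ inside the cutoff, since no convex pure cutoff produces it.

## VI. Critical exponents with pure and coupling-dependent cutoffs

We now return to a general truncation. Fix a solution of $b(\tilde g_*,\gamma_*)=0$ and consider all rules with $\varphi(\tilde g_*)=\gamma_*$. Let

$$
M=\frac{\partial b}{\partial\tilde g},\qquad B=\frac{\partial b}{\partial\gamma},\qquad K=\varphi',
$$

all evaluated at the FP. Then $M$ is the stability matrix of the frozen cutoff, and linearizing (4) gives

$$
M_K=(1-AK)^{-1}(M+BK).\tag{22}
$$

Up to notation, this is eq. (2.21) of [13].

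Define $F=B+MA$. Since $M+BK=M(1-AK)+FK$, we obtain the similarity relation

$$
(1-AK)\,M_K\,(1-AK)^{-1}=M+FL,\qquad L=K(1-AK)^{-1}.\tag{23}
$$

Every real matrix $L$ with $1+AL$ invertible occurs, for $K=L(1+AL)^{-1}$. The exponents of a spectrally adjusted cutoff, for example, are minus the eigenvalues of $M+F(1-A)^{-1}$.

The matrix $F$ has a simple meaning. If $M$ is invertible, then $F=-M(\partial\tilde g_*/\partial\gamma-A)$. The bracket compares the actual displacement of the FP with the one prescribed by the exact identity $\delta\Gamma_k=\frac12\mathrm{STr}[(\Gamma_k^{(2)}+\mathcal R_k)^{-1}\delta\mathcal R_k]$ [14]. Apart from a field normalization term, it is the "defect" of [15].

Eq. (23) has the form of a linear system with feedback, so we can borrow Hautus' test from control theory [18]. Suppose that a complex row vector $\psi\neq0$ satisfies $\psi M=-\theta\psi$ and $\psi F=0$. Then $-\theta$ is an eigenvalue of $M+FL$ for every $L$.

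If no such $\psi$ exists, the ranges of $M+\theta$ and $F$ together span $\mathbb C^n$. Choose a complex $L$ that vanishes on a complement of $\ker(M+\theta)$, and such that $FL$ maps this kernel onto a complement of the range of $M+\theta$. Then $\det(M+\theta+FL)\ne0$. This determinant is thus a nonzero polynomial in $L$, and it is nonzero for some arbitrarily small real $L$. Finally, $\mathrm{tr}(FL)$ vanishes for all small $L$ only if $F=0$. We conclude:

*An exponent is shared by all rules with a given frozen cutoff if and only if a corresponding left eigenvector of $M$ annihilates $F$. The whole spectrum, with multiplicities, is shared if and only if $F=0$.*

At the opposite extreme, suppose that the $2n\times m$ matrix formed by $A$ and $B$ at the FP satisfies

$$
\mathrm{rank}\begin{pmatrix}A\\B\end{pmatrix}=2n .\tag{24}
$$

We will show that the entire flow near the FP is then arbitrary. Holding some parameters fixed, we may assume $m=2n$. Let $\Phi_i(\tilde g,\gamma)$ be the coefficient of $k^{d_i}\mathcal O_i$ in

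$$
\tfrac12\,\mathrm{STr}\left[\log\big(\Gamma_k^{(2)}+\mathcal R_k(\gamma)\big)-\log\big(\Gamma_k^{(2)}+\mathcal R_k(\gamma_*)\big)\right].\tag{25}
$$

Then $A=\partial\Phi/\partial\gamma$. Both $\Phi$ and $\Phi_g\equiv\partial\Phi/\partial\tilde g$ vanish identically at $\gamma=\gamma_*$.

For $v\in\mathbb R^n$, consider the $2n$ equations

$$
\Phi(\tilde g,\gamma)=0,\qquad b(\tilde g,\gamma)-\big(1+\Phi_g(\tilde g,\gamma)\big)v=0 .\tag{26}
$$

They hold at $(\tilde g,v,\gamma)=(\tilde g_*,0,\gamma_*)$, where their Jacobian with respect to $\gamma$ is the matrix in (24). The implicit function theorem gives a smooth, locally unique solution $\gamma=\hat\gamma(\tilde g,v)$ for $|\tilde g-\tilde g_*|<\epsilon$ and $|v|<\epsilon$. We take $\epsilon$ small enough that $1+\Phi_g$ is invertible. By uniqueness, $\hat\gamma=\gamma_*$ whenever $v=b(\tilde g,\gamma_*)$.

Now let $v(\tilde g)$ be any smooth vector field with $|v|<\epsilon$ on this ball, and set $\varphi(\tilde g)=\hat\gamma(\tilde g,v(\tilde g))$. Differentiating the first equation in (26) gives $A\varphi'=-\Phi_g$. By the second, the flow (4) reads $(1+\Phi_g)\,\partial_t\tilde g=(1+\Phi_g)\,v$, that is,

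$$
\partial_t\tilde g=v(\tilde g).
$$

Any smooth field vanishing at $\tilde g_*$ is small near that point, and can be joined smoothly to $b(\tilde g,\gamma_*)$ within an arbitrarily small ball. This proves the following.

*If (24) holds, every smooth vector field vanishing at $\tilde g_*$ coincides near $\tilde g_*$ with the beta function of some coupling-dependent cutoff. This cutoff can be chosen equal to the frozen one at the FP and outside an arbitrarily small neighbourhood of it, and uniformly as close to it as we wish.*

It remains to verify (24) for gravity. The difference between the r.h.s. of (1) for the pure cutoffs $\gamma$ and $\gamma_*$ is the $t$-derivative of (25) at fixed dimensionful couplings. Differentiating this statement with respect to $\gamma$ gives

$$
B_{ia}=d_iA_{ia}-\mathcal EA_{ia},\qquad \mathcal E=\sum_jd_j\tilde g_j\frac\partial{\partial\tilde g_j}.\tag{27}
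$$

So we may replace $B$ by $\mathcal EA$ in (24). The ghost operator contains no couplings, so $\mathcal EA=0$ for variations of the ghost cutoff. It is therefore enough to find $n$ ghost variations with invertible $A$, and $n$ metric variations with invertible $\mathcal EA$.

In the Einstein–Hilbert truncation, changes of shape suffice. Assume that $\rho$ and $r$ are smooth, with negative derivative, on some interval $(0,\bar y)$. Adding small multiples of test functions $\chi$ supported there preserves admissibility.

By (7) and (8), the column of $A$ for $\delta r=\chi$ is obtained by integrating $\chi$ against

$$
-\frac{4y}P,\qquad \frac5{12P}+\frac{5y}{4P^2}.
$$

With $\mathcal E=4u\partial_u+2w\partial_w$, the column of $\mathcal EA$ for $\delta\rho=\chi$ is obtained by integrating $\chi$ against

$$
\frac{5y(4u-2wy)}{D^2},\qquad (4u-2wy)\left(\frac1{8D^2}+\frac{49wy}{12D^3}\right)+\frac{49wy}{12D^2}.\tag{28}
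$$

As $y\to0$, the first pair behaves like $(y,1)$, with nonzero coefficients. The second pair behaves like $(y,1)$ if $u\ne0$, and like $(y^2,y)$ if $u=0$. Each pair is thus linearly independent on $(0,\bar y)$, and two suitable test functions in each sector give (24).

For higher truncations, let the $\Omega_i$ be any finite set of independent monomials in the curvature and its covariant derivatives, including $R$. We make three assumptions:

- The projection fixes each $\mathcal O_i$ and does not mix operators of different dimension.
- The ghost operator contains no $g_i$, and the FP has $w\neq0$.
- In flat space, the frozen TT and transverse ghost cutoffs are smooth, with negative derivative, on an interval of $y$ where the regularized propagators are finite.

Polynomial $f(R)$ truncations on the sphere are an example. We allow the cutoff to depend on the background curvature, as it already does in the usual treatment of these truncations [8].

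Let $\chi\ge0$ be a nonzero test function supported in that interval. Let $T$ be a covariant selfadjoint operator that reduces in flat space to $\chi(q^2/k^2)$ times the TT projector. Such an operator exists because $q^4$ times the projector is a polynomial in $q$, and $\chi$ vanishes near zero. On the sphere one can simply take $\chi(-\Box/k^2)$ acting on TT tensors. In units $k=1$, consider the $n$ variations

$$
\delta_j\mathcal R=\tfrac12(\Omega_jT+T\,\Omega_j).
$$

Writing $\mathcal G=(\Gamma_k^{(2)}+\mathcal R_k)^{-1}$, cyclicity of the trace gives

$$
\mathrm{Tr}\left[\mathcal G\,\delta_j\mathcal R\right]=\int d^4x\sqrt g\;\Omega_j(x)\;\tfrac12\mathrm{tr}\,(T\mathcal G+\mathcal GT)(x,x).\tag{29}
$$

The derivative expansion of the last factor starts with its flat space value. All further terms produce operators of higher dimension than $\Omega_j$. If the operators are ordered by dimension, $A$ is therefore triangular for all $\tilde g$, and so is $\mathcal EA$.

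The diagonal entries of $A$ are a fixed nonzero multiple of $\int y\chi/D$, where $D$ now denotes the regularized flat TT inverse propagator of the larger truncation. Those of $\mathcal EA$ are then proportional to

$$
\int\frac{y\chi\,\mathcal ED}{D^2},\qquad \mathcal ED=-4u+2wy+O(y^2).
$$

The frozen cutoff does not contribute to $\mathcal ED$, which is a nonzero polynomial in $y$. Choosing the support of $\chi$ in an interval free of its zeros makes $\mathcal EA$ invertible.

The same construction for the transverse ghosts gives a triangular $A$ whose diagonal entries are proportional to $\int y\chi/P\ne0$. This establishes (24), and with it our last result.

*Under the assumptions above, at any finite order of the derivative expansion of gravity, the action and the cutoff at a FP place no restriction on the flow around it. Every real $n\times n$ matrix is the stability matrix for some coupling-dependent cutoff with the same FP and the same frozen cutoff. In particular, every number of UV attractive directions from $0$ to $n$ occurs.*

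It is known that background fields in the cutoff can alter results in single-field approximations [19]. The freedom found here leaves the cutoff at the FP untouched, and in the Einstein–Hilbert case it needs no new background dependence at all.

This does not show that the exponents in the literature are wrong, since the rules constructed above may vary rapidly with the couplings. Nor does it apply as it stands to truncations that retain whole functions, or to flows of fluctuation vertices. It does show that a claim of scheme independence at finite order must restrict the way the couplings enter the cutoff. Using convex pure cutoffs is one such restriction, and section IV shows that in the Einstein–Hilbert setting it fixes both the number of FPs and the number of attractive directions.
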